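\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tZ}{\tilde{\mathbb{Z}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Space}{\mathsf{S}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\sAb}{\mathsf{sAb}}
\newcommand{\coAlgK}{{\mathsf{coAlg}_\K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathsf{res}}

\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Hombold}{\mathbf{Hom}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Integral chains and \v{C}ech nerves}
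\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomquist and Harper proved that integral chains give a derived equivalence between simply connected spaces and simply connected coalgebras over the integral homology comonad. We give a short proof of their theorem from the classical Hurewicz theorem. Its one estimate, obtained by induction on \v{C}ech nerves, says that a functor which preserves realizations and has highly connected values raises the connectivity of maps. No cubical diagrams or Blakers-Massey theorems are used. The Bousfield-Kan completion theorem for simply connected spaces is not assumed, and follows from the argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Blomquist-Harper \cite{BH} that a simply connected homotopy type amounts to a $1$-connected simplicial abelian group with a coaction of the homology comonad. The difficulty in that theorem is to move integral chains, a left adjoint, past the homotopy limit of a cobar construction. We show that this requires only two properties of integral chains: they commute with realizations of simplicial spaces, and the Hurewicz map of a simply connected space is $3$-connected.

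Spaces are simplicial sets. We write $\Space_*$ for pointed spaces and $\sAb$ for simplicial abelian groups. A map is \emph{$k$-connected} if its homotopy fibers are $(k-1)$-connected.

\subsection{The Hurewicz map and the cobar construction}

The reduced free abelian group functor $\tZ\colon\Space_*\to\sAb$ is left adjoint to the forgetful functor $U$. Write
\[
  T:=U\tZ,\qquad \K:=\tZ U,\qquad
  \eta\colon\id\to T,\qquad \varepsilon\colon\K\to\id
\]
for the monad, comonad, unit and counit. On homotopy groups, $\eta$ is the Hurewicz homomorphism $\pi_*X\to\tilde H_*(X;\ZZ)$. For $1$-connected $X$ this is bijective in degrees $\leq 2$ and surjective in degree $3$, so $TX$ is $1$-connected and $\eta\colon X\to TX$ is $3$-connected.

A $\K$-coalgebra $Y$, with coaction $m\colon Y\to\K Y$, is called $1$-connected or cofibrant if it is so in $\sAb$. Its \emph{cobar construction} is the cosimplicial pointed space
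\[
  C(Y)^q:=U\K^qY=T^qUY.
\]
The last coface map in each degree is induced by $m$, the other coface maps by $\eta$, and the codegeneracy maps by $\varepsilon$. Each $\tZ X$ is a cofibrant $\K$-coalgebra with coaction $\tZ\eta$, and $X\to C(\tZ X)$ is the resolution that defines the Bousfield-Kan $\ZZ$-completion \cite[I.4]{BK}.

\subsection{The main result}

The following is \cite[1.4, 1.5]{BH}. As there, $\Map_\coAlgK$ is the space of derived $\K$-coalgebra maps of Arone-Ching \cite{AC}, which is recalled in Section \ref{sec:adjunction}.

\begin{thm}[Blomquist-Harper]
\label{thm:main}
For pointed spaces $X$ and cofibrant $\K$-coalgebras $Y$ there is a derived adjunction
\begin{equation}
\label{eq:adjunction}
  \Map_\coAlgK(\tZ X,Y)\simeq\Map_{\Space_*}(X,\holim_\Delta C(Y))
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] If $Y$ is $1$-connected, then so is $\holim_\Delta C(Y)$, and the derived counit $\tZ\holim_\Delta C(Y)\to Y$ is a weak equivalence.
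\item[(b)] If $X'$ is $1$-connected, then the derived unit $X'\to\holim_\Delta C(\tZ X')$ is a weak equivalence. For every $X$, the functor $\tZ$ induces a weak equivalence from the derived mapping space $\Map^h_{\Space_*}(X,X')$ to $\Map_\coAlgK(\tZ X,\tZ X')$.
\item[(c)] The functor $\tZ$ is a Dwyer-Kan equivalence from $1$-connected pointed spaces to $1$-connected cofibrant $\K$-coalgebras.
\end{itemize}
\end{thm}

\subsection{The interchange problem and earlier work}

The substance of the theorem is that the map
\begin{equation}
\label{eq:interchange}
  \tZ\holim_\Delta C(Y)\to\holim_\Delta\tZ C(Y)
\end{equation}
is a weak equivalence. Blomquist-Harper estimate its analog over each $\Delta^{\leq n}$. They replace $\Delta^{\leq n}$ by a punctured cube, control one face by the higher Hurewicz theorem of Dundas \cite[2.6]{Dundas}, transfer the estimate to the other faces through codegeneracy cubes, and apply the higher dual Blakers-Massey theorem of Goodwillie \cite[2.6]{Goodwillie}. This also gives rates of convergence, which are not part of Theorem \ref{thm:main} and which we do not pursue. For the unit they quote the completion theorem of Bousfield-Kan \cite{BK}; see Bachmann-Engelmann-Mattis \cite{BEM} for a recent treatment of that theorem through the principal fibration lemma. The homology of totalizations in general is studied in Bousfield \cite{Bousfield}.

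Hess-K\k{e}dziorek \cite{HK} show that $\Space_*$ and $\coAlgK$ are equivalent as ordinary categories (compare Barr \cite{Barr}). Using left-induced model structures and Postnikov towers, they deduce a Quillen equivalence on $1$-reduced objects. To pass from this to Theorem \ref{thm:main}, one needs $Y$ to be weakly equivalent to the restricted totalization, formed in $\coAlgK$, of its cofree resolution. That totalization is the source of \eqref{eq:interchange}. The extra codegeneracies invoked at this point in \cite[Section 3.2]{HK} are not coalgebra maps, and what they compute is the target of \eqref{eq:interchange}. So the interchange needs an argument on that route too.

\subsection{Strategy of attack}

We leave $\Delta$ unfiltered and filter the identity functor instead, by the tower
\[
  F_0=\id,\qquad F_{n+1}=\hofib(F_n\to F_nT).
\]
The layers $F_nT$ commute with $\holim_\Delta C(Y)$ as soon as $T$ does, because $TC(Y)$ has extra codegeneracies. A \v{C}ech nerve argument shows that $F_n$ raises the connectivity of maps by $n$. Together these facts imply that if \eqref{eq:interchange} is $k$-connected, then it is $(k+2)$-connected. Hence it is a weak equivalence. The unit is then handled by a triangle identity.

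The tower goes back to Bousfield-Kan \cite{BKss}. The connectivity of its terms, which we reprove, is also contained in Dundas' theorem. That realization-preserving functors respect connectivity is familiar from $\Gamma$-spaces \cite{BF}, and commuting fibers of functors with realizations is a standard device in functor calculus; see Mauer-Oats \cite{MO}. The reduction of Theorem \ref{thm:main} to \eqref{eq:interchange} is the Barr-Beck argument of \cite{AC,BH}. Our contribution is the use of Proposition \ref{prop:raise} in place of the cubical estimates, and the self-improving estimate that proves Theorem \ref{thm:commute}.

\subsection{Organization of the paper}

Section \ref{sec:outline} states three subsidiary results and deduces Theorem \ref{thm:main}. Section \ref{sec:analysis} proves them. Section \ref{sec:background} lists the standard facts on realizations and homotopy limits that we use, and Section \ref{sec:adjunction} sets up the derived adjunction. An expert needs only Sections \ref{sec:outline} and \ref{sec:analysis}.

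\section{Outline of the argument}
\label{sec:outline}

Let $\SC$ be the $\infty$-category of $1$-connected pointed spaces. Functors on $\SC$ and diagrams in $\SC$ are meant in the $\infty$-categorical sense. Homotopy limits and homotopy fibers are always formed among all pointed spaces. The \emph{realization} $\|A_\bullet\|$ of a simplicial object is its homotopy colimit; $\SC$ is closed under realizations by the van Kampen theorem.

Since $T$ preserves weak equivalences, it defines a functor $\SC\to\SC$. This functor preserves realizations, because a realization is computed by the diagonal of a bisimplicial set and $T$ is applied degreewise.

\begin{prop}
\label{prop:raise}
Let $r\geq1$, and let $F\colon\SC\to\SC$ preserve realizations and have $r$-connected values. For each $k\geq 1$, the functor $F$ takes $k$-connected maps to $(k+r-1)$-connected maps.
\end{prop}

\begin{defn}
\label{defn:tower}
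Define a tower $\cdots\to F_2\to F_1\to F_0$ of functors from $\SC$ to pointed spaces by $F_0A:=A$ and the natural homotopy fiber sequences
\begin{equation}
\label{eq:tower}
  F_{n+1}A\longrightarrow F_nA\xrightarrow{F_n(\eta)}F_nTA.
\end{equation}
\end{defn}

\begin{prop}
\label{prop:tower}
The functor $F_n$ preserves realizations and has $(n+1)$-connected values. Consequently $F_n$ takes $k$-connected maps to $(k+n)$-connected maps for $k\geq1$, and $\holim_nF_nA\simeq *$ for every $A\in\SC$.
\end{prop}

A cosimplicial object of $\SC$ is \emph{split} if it admits, in $\SC$, a coaugmentation with extra codegeneracies.

\begin{thm}
\label{thm:commute}
Let $Z$ be a cosimplicial object of $\SC$ such that $TZ$ is split. Then $\holim_\Delta Z$ is $1$-connected, and the natural map
\[
  c\colon T\holim_\Delta Z\to\holim_\Delta TZ
\]
is a weak equivalence.
\end{thm}

These three results are proved in Section \ref{sec:analysis}.

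\begin{proof}[Proof of Theorem \ref{thm:main}]
As a model for $\holim_\Delta C(Y)$ we use the Kan complex $RY:=\Tot^\res C(Y)$, with its projection $p\colon RY\to UY$. The adjunction \eqref{eq:adjunction} is formal (Proposition \ref{prop:adjunction}). Its unit $u$ satisfies $pu=\eta$, and its counit has underlying map
\[
  e\colon\tZ RY\xrightarrow{\tZ p}\K Y\xrightarrow{\varepsilon}Y.
\]

Consider part (a). The spaces $C(Y)^q=T^qUY$ are $1$-connected. The cosimplicial object $TC(Y)=U\K^{\bullet+1}Y$ is split, with coaugmentation $Um\colon UY\to U\K Y$ and with extra codegeneracies given by $\varepsilon$ on the leftmost $\K$. By Theorem \ref{thm:commute}, $RY$ is $1$-connected and the first map in
\[
  TRY\xrightarrow{\ c\ }\holim_\Delta TC(Y)
  \xrightarrow{\mathrm{proj}}U\K Y\xrightarrow{U\varepsilon}UY
\]
is a weak equivalence. So is the composite of the other two, since $\varepsilon m=\id$ makes it a left inverse of the weak equivalence $UY\to\holim_\Delta TC(Y)$ (Proposition \ref{prop:limits}(a)). The whole composite is $Ue$, so $e$ is a weak equivalence.

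Consider part (b). Take $Y=\tZ X'$ in part (a). Since $e\circ\tZ u=\varepsilon\circ\tZ\eta=\id$, the map $u\colon X'\to R\tZ X'$ is a homology isomorphism between $1$-connected spaces, and hence a weak equivalence. Thus $R\tZ X'$ is a fibrant replacement of $X'$, and the statement on mapping spaces follows from Proposition \ref{prop:adjunction}.

Consider part (c). By (b), $\tZ$ is homotopically fully faithful. In (a), $e$ is a weak equivalence between cofibrant and fibrant objects of $\sAb$, so it is a homotopy equivalence. The derived counit $\tZ RY\to Y$ is therefore invertible in the homotopy category of $\K$-coalgebras (Proposition \ref{prop:AC}). As $RY$ is $1$-connected, $\tZ$ is essentially surjective.
\end{proof}

\section{Homotopical analysis}
\label{sec:analysis}

\subsection{Connectivity estimates from \v{C}ech nerves}

\begin{proof}[Proof of Proposition \ref{prop:raise}]
We use induction on $k$. The case $k=1$ holds because every map between $r$-connected spaces is $r$-connected.

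Let $k\geq2$, let $f\colon A\to B$ be a $k$-connected map in $\SC$, and form its \v{C}ech nerve
\[
  A_q:=A\times^h_B\cdots\times^h_BA\qquad(q+1\text{ factors}).
\]
A projection $A_q\to A$ has homotopy fiber $(\hofib f)^q$, so it is $k$-connected. Hence $A_q$ lies in $\SC$, and the diagonal $A\to A_q$, being a section of this projection, is $(k-1)$-connected. The diagonals form a map from the constant simplicial object $A$ to $A_\bullet$, and the realization of this map is $f$ (Proposition \ref{prop:realizations}(a)).

Now apply $F$. The map $FA\to FA_q$ is a weak equivalence for $q=0$, and by induction it is $(k+r-2)$-connected for all $q$. Its realization is therefore $(k+r-1)$-connected (Proposition \ref{prop:realizations}(b)). Since $F$ preserves realizations, this realization is $Ff$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
The first assertion is clear for $F_0$; assume it for $F_n$. Since $\eta$ is $3$-connected, Proposition \ref{prop:raise} shows that $F_n(\eta)$ is $(n+3)$-connected. So $F_{n+1}$ has $(n+2)$-connected values. The functors $F_n$ and $F_nT$ preserve realizations and have connected values, so $F_{n+1}$ preserves realizations (Proposition \ref{prop:realizations}(c)). This completes the induction.

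The assertion on maps is Proposition \ref{prop:raise} with $r=n+1$. The last assertion follows from the Milnor sequence, since each tower $\{\pi_iF_nA\}_n$ is eventually trivial.
\end{proof}

\subsection{Commuting integral chains with the homotopy limit}

We will use the following observation twice.

\begin{prop}
\label{prop:observation}
Let $k\geq0$, and suppose given homotopy fiber sequences of pointed spaces $E_{n+1}\to E_n\to B_n$ for $n\geq s$. If every $B_n$ is $k$-connected and $\holim_nE_n\simeq*$, then $E_s$ is $k$-connected.
\end{prop}

\begin{proof}
Let $0\leq i\leq k$. Each map $\pi_iE_{n+1}\to\pi_iE_n$ is onto, so both maps in $\pi_i\holim_nE_n\to\lim_n\pi_iE_n\to\pi_iE_s$ are onto, the first by the Milnor sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commute}]
Put
\[
  X:=\holim_\Delta Z,\qquad W:=\holim_\Delta TZ,\qquad
  X_n:=\holim_\Delta F_nZ.
\]
Since $TZ$ is split, $W$ is $1$-connected and the natural map $F_nW\to\holim_\Delta F_nTZ$ is a weak equivalence (Proposition \ref{prop:limits}(a)). Evaluating \eqref{eq:tower} on $Z$ and taking $\holim_\Delta$ therefore gives homotopy fiber sequences
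\[
  X_{n+1}\to X_n\to F_nW\qquad(n\geq0).
\]
By Proposition \ref{prop:tower}, each $F_nW$ is $1$-connected and
\[
  \holim_nX_n\simeq\holim_\Delta\holim_nF_nZ\simeq*.
\]
Hence $X=X_0$ is $1$-connected, by Proposition \ref{prop:observation}.

We may now evaluate \eqref{eq:tower} on $X$ as well. The limit cone $X\to Z$ induces maps of homotopy fiber sequences
\[
\xymatrix{
  F_{n+1}X\ar[r]\ar[d] & F_nX\ar[r]\ar[d] & F_nTX\ar[d]^-{F_n(c)}\\
  X_{n+1}\ar[r] & X_n\ar[r] & F_nW.
}
\]
The right-hand map is $F_n(c)$ because the cone $TX\to TZ$ is $c$ followed by the limit cone $W\to TZ$. Taking vertical homotopy fibers gives homotopy fiber sequences
\[
  E_{n+1}\to E_n\to\hofib F_n(c),\qquad E_n:=\hofib(F_nX\to X_n).
\]
The towers $\{F_nX\}$ and $\{X_n\}$ have contractible homotopy limits, hence so does $\{E_n\}$. Moreover $F_0X\to X_0$ is the identity, so $E_0\simeq*$ and
\begin{equation}
\label{eq:loop}
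  E_1\simeq\Omega\hofib(c).
\end{equation}

The map $c$ is $1$-connected, since its source and target are $1$-connected. Suppose that it is $k$-connected, where $k\geq1$. For $n\geq1$ the map $F_n(c)$ is then $(k+1)$-connected by Proposition \ref{prop:tower}, so $\hofib F_n(c)$ is $k$-connected. By Proposition \ref{prop:observation}, $E_1$ is $k$-connected. By \eqref{eq:loop}, the connected space $\hofib(c)$ is $(k+1)$-connected; that is, $c$ is $(k+2)$-connected. It follows that $c$ is $k$-connected for every $k$.
\end{proof}

\begin{rem}
This section used only that $T\colon\SC\to\SC$ preserves realizations and receives a $3$-connected natural map from the identity. In particular, Theorem \ref{thm:commute} does not depend on the strictness of a coaction. By the Freudenthal suspension theorem and Proposition \ref{prop:realizations}(c), it also holds for $T=\Omega^j\Sigma^j$ and for the colimit $T=\Omega^\infty\Sigma^\infty$ of these functors. These are the cases treated by cubical methods in Blomquist-Harper \cite{BH2,BH3}.
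\end{rem}

\section{Background on realizations and homotopy limits}
\label{sec:background}

Here are the standard facts used above, in the form in which we need them.

\begin{prop}
\label{prop:realizations}
Realizations have the following properties.
\begin{itemize}
\item[(a)] If $A\to B$ is onto on $\pi_0$ and has \v{C}ech nerve $A_\bullet$, then $\|A_\bullet\|\to B$ is a weak equivalence.
\item[(b)] If a map $A_\bullet\to B_\bullet$ of simplicial objects of $\SC$ is a weak equivalence in degree $0$ and $j$-connected in every degree, then its realization is $(j+1)$-connected.
\item[(c)] If $f_\bullet\colon A_\bullet\to B_\bullet$ is a map of degreewise connected simplicial pointed spaces, then $\|\hofib f_\bullet\|\to\hofib\|f_\bullet\|$ is a weak equivalence.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is \cite[6.2.3.5, 7.2.1.15]{HTT}, and part (c) is a special case of Bousfield-Friedlander \cite[B.4]{BF}. For part (b), the skeletal filtration gives a spectral sequence $H_t(B_q,A_q)\Rightarrow H_{q+t}(\|B_\bullet\|,\|A_\bullet\|)$. The groups on the left vanish if $q=0$ or $t\leq j$, hence whenever $q+t\leq j+1$. Both realizations are $1$-connected, so the relative Hurewicz theorem applies.
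\end{proof}

\begin{prop}
\label{prop:limits}
Homotopy limits have the following properties.
\begin{itemize}
\item[(a)] If $V^{-1}\to V$ is a coaugmented cosimplicial object of $\SC$ with extra codegeneracies, then $V^{-1}\to\holim_\Delta V$ is a weak equivalence. So is $G\holim_\Delta V\to\holim_\Delta GV$, for every functor $G\colon\SC\to\SC$.
\item[(b)] (Milnor sequence) For a tower $\{E_n\}$ of pointed spaces and $i\geq0$, the map $\pi_i\holim_nE_n\to\lim_n\pi_iE_n$ is onto, with kernel $\lim^1_n\pi_{i+1}E_n$.
\end{itemize}
\end{prop}

\begin{proof}
The first statement of (a) is dual to \cite[6.1.3.16]{HTT}. The second follows because $GV^{-1}\to GV$ again has extra codegeneracies. Part (b) is \cite[IX.3.1]{BK}.
\end{proof}

\section{The derived adjunction}
\label{sec:adjunction}

This section recalls the framework of \cite[Sections 1 and 2]{AC} in which Theorem \ref{thm:main} is stated, in the form used in \cite{BH}. Connectivity plays no part in it.

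Write $\Hombold$ for the simplicial mapping spaces of $\Space_*$ and $\sAb$, and $\Map:=|\Hombold|$ for the associated topological spaces. The restricted totalization $\Tot^\res V$ of a cosimplicial space $V$ is the space of maps $\Delta[\bullet]\to V$ that commute with coface maps, and similarly in topological spaces. If $V$ is objectwise fibrant, then $\Tot^\res V$ is a fibrant model for $\holim_\Delta V$ \cite[1.9]{AC}. This applies to $C(Y)$, since simplicial groups are Kan complexes.

\begin{defn}
For cofibrant $\K$-coalgebras $Y'$ and $Y$, the space of \emph{derived $\K$-coalgebra maps} is
\[
  \Map_\coAlgK(Y',Y):=\Tot^\res\Map_\sAb(Y',\K^\bullet Y).
\]
Here $d^0(f)=\K f\circ m$. The other cosimplicial operators are postcomposition with the maps induced by the comultiplication of $\K$, the coaction on $Y$, and $\varepsilon$. The \emph{underlying map} of a derived map is its component in cosimplicial degree $0$.
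\end{defn}

These are the morphism spaces of a topological $A_\infty$ category, and their path components form the homotopy category of $\K$-coalgebras \cite[1.14, 1.15]{AC}. The next statement is a case of a result that holds for any topologically enriched comonad.

\begin{prop}[{Arone-Ching \cite[1.16]{AC}}]
\label{prop:AC}
A derived $\K$-coalgebra map is invertible in the homotopy category if and only if its underlying map is a homotopy equivalence in $\sAb$.
\end{prop}

\begin{prop}
\label{prop:adjunction}
Let $RY=\Tot^\res C(Y)$, with projection $p\colon RY\to UY$. There is a natural weak equivalence
\[
  \phi\colon\Map_{\Space_*}(X,RY)\to\Map_\coAlgK(\tZ X,Y).
\]
The derived counit $\phi(\id_{RY})$ has underlying map $\varepsilon\circ\tZ p$. The derived unit $u\colon X'\to R\tZ X'$ is induced by the coaugmentation $\eta$, so that $pu=\eta$, and the map induced by $\tZ$ on mapping spaces is $\phi\circ u_*$.
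\end{prop}

\begin{proof}
The simplicial adjunction $(\tZ,U)$ gives isomorphisms
\[
  \Hombold(X,U\K^qY)\cong\Hombold(\tZ X,\K^qY)=:V^q.
\]
By naturality they commute with all cosimplicial operators other than $d^0$. They also commute with $d^0$. Indeed, if $f\colon\tZ X\to\K^qY$ has adjoint $g=Uf\circ\eta$, then $d^0(f)=\K f\circ\tZ\eta=\tZ g$ has adjoint $\eta g=d^0(g)$; for $n$-simplices, replace $X$ by $X\wedge\Delta[n]_+$. Hence $\Hombold(X,RY)\cong\Tot^\res V$.

Let $\phi$ be the resulting map $|\Tot^\res V|\to\Tot^\res|V|$. Its adjoint is obtained by applying $\Tot^\res$ to $V\to\Sing|V|$, an objectwise weak equivalence of Kan complexes. So $\phi$ is a weak equivalence. By construction, the underlying map of $\phi(\id_{RY})$ is the adjoint of $p$, which is $\varepsilon\circ\tZ p$. Finally, for any simplex $h$ of $\Hombold(X,X')$ the adjoint of $\eta h$ is $\tZ h$, so $\phi\circ u_*$ sends $h$ to the strict coalgebra map $\tZ h$.
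\end{proof}

\end{document}
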